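\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Xb}{\overline{\mathsf{X}}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\uq}{\mathsf{U}_{\mathsf q}(\mathfrak{sl}_2)}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Hom}{\mathsf{Hom}}
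\newcommand{\gr}{\mathsf{gr}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Schur-Weyl Duality for Motzkin Algebras\\ with Arbitrary Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Schur-Weyl duality for the Motzkin algebra $\M_k(x,y)$ for all elements $x,y$ of any commutative ring. This includes the case $y=0$, which cannot be reduced to the algebra $\M_k(x,1)$ studied by Benkart and Halverson. Motzkin diagrams act on the tensor powers of a free module $\X$ carrying a bilinear form and a distinguished vector, and we determine exactly when this action and that of the Hopf algebra preserving these data are in duality. Over a field, the least possible dimension of $\X$ is $3$ if $y\neq0$ and $4$ if $y=0$. When $x=n-\qq-\qq^{-1}$ and $\qq$ is not a root of unity, we show that the Hopf algebra can be replaced by an explicit extension of $\uq$ by one group-like and $n-1$ skew-primitive elements. The case $n=1$ is the theorem of Benkart and Halverson, and the cases $n=2,7$ cover all complex $x,y$.

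\medskip
\noindent\emph{Keywords:} Motzkin algebra, Motzkin path, Schur-Weyl duality, quantum group of a bilinear form, Chebyshev polynomial

\medskip
\noindent\emph{AMS 2020 Subject Classification:} Primary 16T20, Secondary 05E10, 17B37.
\end{abstract}

\tableofcontents

\section{Introduction}

The noncrossing partial matchings of $m$ points on a line are counted by the \emph{Motzkin numbers} $\mathcal M_m=1,1,2,4,9,21,51,\dots$. For elements $x,y$ of a commutative ring $\KK$, Benkart and Halverson \cite{BH} made the $\mathcal M_{2k}$ matchings of $2k$ points into a basis of an algebra $\M_k(x,y)$. The parameter $x$ is the value of a closed loop, and $y$ is the value of an open path. They then set $y=1$ and proved that
\begin{equation}\label{eq:BH}
\M_k(1-\qq-\qq^{-1},1)\cong\End_{\uq}\big((\VV(1)\oplus\VV(0))^{\ot k}\big)
\end{equation}
when $\KK$ is a field and $\qq$ is not a root of unity. Here $\VV(r)$ is the irreducible module of dimension $r+1$. The statement in \cite{BH} has $\mathfrak{gl}_2$ in place of $\mathfrak{sl}_2$. It was corrected by Doty and Giaquinto \cite{DG}, who also identified the $\mathfrak{gl}_2$-centralizer and allowed a larger family of actions on the same space. An integral form of the duality, again for a $3$-dimensional space, is among those collected by Fresacher, Stewart, and Tubbenhauer \cite{FST}.

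These results rest on the splitting of the $3$-dimensional space, which brings the problem back to the Temperley-Lieb algebra. The splitting comes from an idempotent that exists when $y$ is invertible, and in that case $\M_k(x,y)\cong\M_k(x,1)$ (see \cite{DG}). At $y=0$ the idempotent is replaced by a nilpotent element. In fact, the diagrams having an isolated vertex then span a nilpotent ideal, so $\M_k(x,0)$ is not semisimple for any $x$ and any $k\geq1$. We are not aware of an earlier Schur-Weyl duality for $\M_k(x,y)$ with $y$ not invertible. In this paper we remove all hypotheses on $\KK$, $x$, and $y$.

In Section 2, we attach an action $\pi_k$ of $\M_k(x,y)$ on $\X^{\ot k}$ to a free module $\X$ of rank $d$ with a nondegenerate bilinear form and a vector $v_0$. Every monoidal action of Motzkin diagrams on the tensor powers of a finite free module has this form. We call $\X$ \emph{admissible} if the coordinates of $v_0$ generate the unit ideal and either $d\geq4$, or $d=3$ and $y$ is invertible. Proposition \ref{prop:exist} shows that admissible spaces exist for all $\KK,x,y$, and that the least rank which always suffices is
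\begin{itemize}
\item $3$ when $\KK$ is a field and $y\neq0$;
\item $4$ when $\KK$ is a field and $y=0$;
\item $5$ when $\KK$ is an arbitrary commutative ring.
\end{itemize}

In Section 3, we consider the finitely presented Hopf algebra $\HH$ that preserves the form and the vector. Our main result, Theorem \ref{thm:main}, shows that for admissible $\X$ and all $k$,
$$
\M_k(x,y)\cong\End_{\HH}(\X^{\ot k})\qquad\text{and}\qquad \HH^*\twoheadrightarrow\End_{\M_k(x,y)}(\X^{\ot k}).
$$
The hypothesis is sharp: if $\X$ is not admissible, then $\pi_4$ has a nonzero kernel over some residue field of $\KK$. In particular, the duality \eqref{eq:BH} has no analogue on a $3$-dimensional space when $y=0$. The rank of the second centralizer is a sum of squares of values of Chebyshev polynomials.

In Section 4, we return to enveloping algebras. We adjoin to $\uq$ an involution and $n-1$ skew-primitive elements to form a Hopf algebra $\UU_{\qq,n}$. Theorem \ref{thm:env} proves that for $\qq$ not a root of unity,
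$$
\M_k(n-\qq-\qq^{-1},y)\cong\End_{\UU_{\qq,n}}\big((\VV(1)\oplus\VV(0)^{\oplus n})^{\ot k}\big),
$$
together with the double centralizer property. Here $y$ is arbitrary if $n\geq2$, and the case $n=1$, $y=1$ is \eqref{eq:BH}. By Corollary \ref{cor:char0}, every complex Motzkin algebra occurs in this way. Unlike Theorem \ref{thm:main}, this result needs a hypothesis on $\qq$, as Remark \ref{rem:odd} shows.

We draw on several earlier ideas. Without the vector $v_0$, the Hopf algebra $\HH$ is the quantum group of a bilinear form of Dubois-Violette and Launer \cite{DL}, whose comodules were described by Bichon \cite{Bi}. The corresponding centralizer of the Temperley-Lieb algebra was studied by Read and Saleur \cite{RS}. For the standard form on $\mathbb C^d$ and $v_0=(1,\dots,1)$, where $x=y=d$, it is the free bistochastic quantum group of Banica and Speicher \cite{BSp}. Filtering a universal Hopf algebra by means of a triangular factorization of diagrams is a method of Raedschelders and Van den Bergh \cite{RV}. It is related to the Ringel duality of Brundan and Stroppel \cite{BSt}, which Flake and Gruber \cite{FG} use to embed many diagram categories over a field in abstract abelian monoidal categories. The key case of Lemma \ref{lem:marked} is a version of a result of Morin-Duchesne and Saint-Aubin \cite{MS}. We give direct proofs of what we need from these sources.

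\section{The Motzkin Algebra and Tensor Space}

\subsection{Motzkin diagrams and paths}

Let $\KK$ be a commutative ring with $1\neq0$, and fix $x,y\in\KK$. An \emph{$(m,k)$-diagram} has $m$ vertices on the bottom of a rectangle and $k$ on the top, some of which are joined in pairs by noncrossing edges inside the rectangle. Its \emph{rank} is the number of vertical edges, that is, edges joining the two rows. Let $\M(m,k)$ be the free $\KK$-module on the $(m,k)$-diagrams.

To form $D_1D_2$, stack $D_1$ on $D_2$ and erase the components contained in the middle row. Each erased loop gives a factor $x$, and each erased path gives a factor $y$. As in \cite{DG}, a single vertex counts as a path. With juxtaposition as the tensor product, this defines a monoidal category, and $\M_k(x,y)=\M(k,k)$. We write $D^\dagger$ for the rotation of $D$ through a half turn.

Let $\cP_k^r$ be the set of $(r,k)$-diagrams of rank $r$. Their top rows are the 1-factors that correspond in \cite{BH} to Motzkin paths of length $k$ and rank $r$, and we call them \emph{paths}. The numbers $\mathsf m_{k,r}=|\cP_k^r|$ satisfy
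\begin{equation}\label{eq:mrec}
\mathsf m_{k+1,r}=\mathsf m_{k,r-1}+\mathsf m_{k,r}+\mathsf m_{k,r+1}\quad(r\geq0),\qquad \mathsf m_{k,-1}=0.
\end{equation}
The only element of $\cP_k^k$ is the identity, and a product of paths is a path. Each $(m,k)$-diagram of rank $r$ factors uniquely as
\begin{equation}\label{eq:factor}
D=p\,(p')^\dagger,\qquad p\in\cP_k^r,\quad p'\in\cP_m^r.
\end{equation}
A path is \emph{elementary} if it inserts just one isolated vertex or one edge on two adjacent vertices. The rotations of these paths are also called elementary. Every path is a product of elementary paths, so by \eqref{eq:factor} every diagram is a product of elementary diagrams.

\subsection{The action on tensor space}

A \emph{Motzkin space} is a free $\KK$-module $\X$ of finite rank $d$, with a bilinear form $\beta$ whose Gram matrix $B$ is invertible, and with a vector $v_0$ such that $\beta(v_0,\cdot)=\beta(\cdot,v_0)$. The form need not be symmetric. For a basis $e_1,\dots,e_d$, set
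$$
\eps=\beta(v_0,\cdot),\qquad c=\sum_{i,j}(B^{-1})_{ij}\,e_i\ot e_j,\qquad \tau(B)=\mathrm{tr}(B^{-1}B^{\mathsf T}).
$$
We say that $\X$ has \emph{parameters} $x=\beta(c)=\tau(B)$ and $y=\eps(v_0)$. These maps satisfy
\begin{equation}\label{eq:zigzag}
(\beta\ot\id)(\id\ot c)=\id=(\id\ot\beta)(c\ot\id),\qquad (\eps\ot\id)c=v_0=(\id\ot\eps)c.
\end{equation}

An $(m,k)$-diagram acts as a map $\X^{\ot m}\to\X^{\ot k}$, component by component. A vertical edge acts as $\id$. An edge in the top row inserts $c$, and an edge in the bottom row applies $\beta$. An isolated vertex inserts $v_0$ if it is on top and applies $\eps$ if it is on the bottom.

To see that this respects products $D_1D_2$, it suffices to take $D_1$ elementary. If $D_1$ is a path, this is immediate. Otherwise $D_1$ caps one or two adjacent top vertices of $D_2$. The result is then to straighten a strand, to retract a strand with a free end, or to close off a loop or a path. These cases are accounted for by \eqref{eq:zigzag} and the definitions of $\eps,x,y$. We thus obtain a monoidal functor, and in particular representations
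$$\pi_k:\M_k(x,y)\to\End(\X^{\ot k}).$$
Conversely, any $\KK$-linear monoidal functor sending the object $1$ to a finite free module arises in this way, as one sees by taking the images of the elementary diagrams.

Define a perfect pairing on $\X^{\ot k}$ by
$$\langle\xi_1\ot\cdots\ot\xi_k,\ \eta_k\ot\cdots\ot\eta_1\rangle=\prod_i\beta(\xi_i,\eta_i).$$
It is the action of $k$ nested edges in the bottom row. For any diagram $D$,
\begin{equation}\label{eq:adjoint}
\langle D\xi,\eta\rangle=\langle\xi,D^\dagger\eta\rangle,
\end{equation}
because the two sides are given by the same diagram. Similarly, composing $D\ot\id^{\ot m}$ with $m$ nested top edges gives compatible isomorphisms
\begin{equation}\label{eq:bend}
\M(m,k)\cong\M(0,k+m),\qquad\Hom(\X^{\ot m},\X^{\ot k})\cong\X^{\ot(k+m)}.
\end{equation}

\subsection{Admissible spaces}\label{sec:adm}

Call $\X$ \emph{admissible} if the coordinates of $v_0$ generate the unit ideal and either $d\geq4$, or $d=3$ and $y$ is invertible. This property is preserved by extension of scalars. It holds if and only if it holds over $\KK/\mathfrak m$ for all maximal ideals $\mathfrak m$.

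Suppose that $\KK$ is a field and $v_0\neq0$. The left and right radicals of $\beta$ on $\ker\eps$ are both equal to $\KK v_0\cap\ker\eps$. Let $\mathsf Z$ be a complement to this radical in $\ker\eps$. Then $\beta$ is nondegenerate on $\mathsf Z$, and $\dim\mathsf Z$ is $d-1$ if $y\neq0$ and $d-2$ if $y=0$. Therefore
\begin{equation}\label{eq:Z}
\X\text{ is admissible}\iff\dim\mathsf Z\geq2.
\end{equation}

\begin{prop}\label{prop:exist}
Let $x,y\in\KK$.
\begin{itemize}
\item[{\rm (i)}] There is an admissible space of rank $5$ with parameters $x,y$.
\item[{\rm (ii)}] If $\KK$ is a field, there is one of dimension $3$ when $y\neq0$, and one of dimension $4$ when $y=0$.
\item[{\rm (iii)}] If $\KK=\mathbb Z$ and $(x,y)=(2,0)$, there is none of rank less than $5$.
\end{itemize}
\end{prop}

\begin{proof}
The function $\tau$ is additive on block sums. For (i), let $v_0=e_1$, and take the block sum of
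$$
B_y=\begin{pmatrix}y&1\\1&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}2-x&1&0\\0&0&1\\1&0&0\end{pmatrix},
$$
on which $\tau$ takes the values $2$ and $x-2$.

For a $2\times2$ matrix $A$ we have
\begin{equation}\label{eq:tau2}
\tau(A)=2-(A_{12}-A_{21})^2/\det A.
\end{equation}
Over a field this takes every value $t$: use the identity matrix if $t=2$, and $\left(\begin{smallmatrix}1&1\\0&(2-t)^{-1}\end{smallmatrix}\right)$ otherwise. For (ii), take the block sum of $(y)$ and a matrix with $t=x-1$ if $y\neq0$. If $y=0$, take the block sum of $B_0$ and a matrix with $t=x-2$.

In (iii) the rank is at least $4$. The map $\nu=B^{-1}B^{\mathsf T}$ is characterized by $\beta(\xi,\nu\eta)=\beta(\eta,\xi)$, so $\nu v_0=v_0$ and $\eps\nu=\eps$. If the rank were $4$, then $\ker\eps/\mathbb Zv_0$ would be a lattice of rank $2$ whose Gram matrix $A$ has $\det A=\pm1$ and $\tau(A)=\mathrm{tr}(\nu)-2=0$. By \eqref{eq:tau2}, one of $\pm2$ would be the square of an integer.
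\end{proof}

\begin{prop}\label{prop:kernel}
If $\KK$ is a field and $\X$ is not admissible, then $\pi_k$ is not faithful for any $k\geq4$.
\end{prop}

\begin{proof}
We name diagrams by the maps they represent. Let $\theta=\eps\ot\id-\id\ot\eps\in\M(2,1)$, and set
$$
\omega=\big(\beta\ot\beta-\beta(\id\ot\beta\ot\id)\big)\,\theta^{\ot4}\in\M(8,0).
$$
This is a signed sum of $32$ distinct diagrams, so $\omega\neq0$. If $v_0=0$, then $\theta$ acts as zero. Otherwise $\theta$ maps $\X^{\ot2}$ into $\ker\eps$. By \eqref{eq:Z}, the restriction of $\beta$ to $\ker\eps$ is a multiple of $f\ot f$ for some linear form $f$, so the two terms of $\omega$ act in the same way. Thus $\omega$ acts as zero in both cases, and \eqref{eq:bend} gives a nonzero element of $\ker\pi_4$. Adding vertical edges gives the result for $k>4$.
\end{proof}

\section{Schur-Weyl Duality}

\subsection{The Hopf algebra of a Motzkin space}

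Regard $v_0$ as a column vector and $\eps$ as a row vector. Let $\HH$ be the $\KK$-algebra generated by the entries of a $d\times d$ matrix $\mathbf g=(g_{ij})$, subject to the relations
\begin{equation}\label{eq:H}
\mathbf g^{\mathsf T}B\,\mathbf g=B,\qquad \mathbf g\,B^{-1}\mathbf g^{\mathsf T}=B^{-1},\qquad \mathbf g\,v_0=v_0,\qquad\eps\,\mathbf g=\eps.
\end{equation}
The first two relations define the Hopf algebra of \cite{DL}. Its coproduct is $g_{ij}\mapsto\sum_\ell g_{i\ell}\ot g_{\ell j}$, its counit is $g_{ij}\mapsto\delta_{ij}$, and its antipode is $\mathbf g\mapsto B^{-1}\mathbf g^{\mathsf T}B$. The last two relations generate a biideal, and the antipode interchanges them because $Bv_0=\eps^{\mathsf T}$ and $v_0^{\mathsf T}B=\eps$. Hence $\HH$ is a Hopf algebra.

It coacts on $\X$ by $e_j\mapsto\sum_ie_i\ot g_{ij}$, and \eqref{eq:H} says that $\beta,c,v_0,\eps$ are comodule maps. So all diagrams act by comodule maps, and the isomorphism \eqref{eq:bend} identifies comodule maps with invariant tensors. We write $\Hom_\HH$ for comodule maps. The dual algebra $\HH^*=\Hom_\KK(\HH,\KK)$ acts on every comodule.

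\emph{From here through Lemma \ref{lem:inv}, we assume that $\X$ is admissible.}

\subsection{A decomposition of tensor space indexed by Motzkin paths}

Let $\I_k$ be the sum of the images $p\,\X^{\ot r}$ over all $r<k$ and $p\in\cP_k^r$. This is the degree $k$ part of the ideal generated by $v_0$ and $c$ in the tensor algebra of $\X$. Set
$$
\Q_k=\X^{\ot k}/\I_k,\qquad \W_k=\{\eta\in\X^{\ot k}\mid p^\dagger\eta=0\text{ for all }p\in\cP_k^r,\ r<k\}.
$$
By \eqref{eq:adjoint}, we have $\W_k=\{\eta\mid\langle\I_k,\eta\rangle=0\}\cong\Q_k^*$.

Let $u_r$ be the Chebyshev polynomials given by $u_{-1}=0$, $u_0=1$, and $u_{r+1}(t)=t\,u_r(t)-u_{r-1}(t)$. Put $a_r=u_r(d-1)\in\mathbb Z$. Since $a_{r-1}+a_r+a_{r+1}=d\,a_r$, induction and \eqref{eq:mrec} give
\begin{equation}\label{eq:count}
d^k=\sum_{r=0}^k\mathsf m_{k,r}\,a_r.
\end{equation}
The number $a_r$ also counts the words of length $r$ in $d-1$ letters that do not contain $e_1e_2$ as a consecutive subword, for two fixed distinct letters $e_1,e_2$. Indeed, the number of such words of length $r$ ending in $e_1$ is the number of such words of length $r-1$, and this yields the same recurrence.

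\begin{prop}\label{prop:decomp}
The $\KK$-module $\Q_r$ is projective of constant rank $a_r$. Choose complements $\X^{\ot r}=\I_r\oplus\N_r$ for all $r$. Then each $\xi\in\X^{\ot k}$ has a unique expression
\begin{equation}\label{eq:decomp}
\xi=\sum_{r=0}^k\ \sum_{p\in\cP_k^r}p\,\xi_p,\qquad \xi_p\in\N_r.
\end{equation}
If $p\in\cP_k^r$, the elements of $p\,\I_r$ involve only paths of rank less than $r$.
\end{prop}

\begin{proof}
Suppose first only that the $\N_r$ are submodules with $\I_r+\N_r=\X^{\ot r}$. A product of paths is a path, so induction on $k$ shows that
\begin{equation}\label{eq:span}
\I_k=\sum_{r<k}\ \sum_{p\in\cP_k^r}p\,\N_r.
\end{equation}
This gives the existence of \eqref{eq:decomp} and the last assertion.

Next we show that $\dim\Q_r\leq a_r$ when $\KK$ is a field, which we may take to be algebraically closed. By \eqref{eq:Z}, there is a nonzero $z\in\mathsf Z$ with $\beta(z,z)=0$. The nonzero linear form $f=\beta(z,\cdot)$ vanishes on $v_0$ and $z$, and $(f\ot\id)c=z\notin\KK v_0$. Choose a basis $e_1,\dots,e_{d-1}$ of $\X/\KK v_0$ such that $e_2$ is the image of $z$ and $f(e_j)=\delta_{1j}$. The image of $c$ is then $e_1e_2$ plus a combination of words that do not begin with $e_1$. Any word containing $e_1e_2$ can therefore be rewritten in $\Q_r$ in terms of lexicographically later words. So the $a_r$ words avoiding $e_1e_2$ span $\Q_r$.

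Now let $\KK$ be local. By Nakayama's lemma, there is a list of $a_r$ vectors in $\X^{\ot r}$ whose images generate $\Q_r$. Apply all paths in $\cP_k^r$ to these vectors, for all $r\leq k$. By \eqref{eq:span} and \eqref{eq:count}, we get $d^k$ generators of a free module of rank $d^k$, and hence a basis. The basis vectors with $r<k$ span $\I_k$, so $\Q_k$ is free of rank $a_k$.

In general, $\Q_r$ is finitely presented and its formation commutes with localization, so it is projective of rank $a_r$. The map $(\xi_p)\mapsto\sum p\,\xi_p$ is then a surjection between projective modules of the same constant rank $d^k$. Hence it is an isomorphism.
\end{proof}

In particular, $\W_r\cong\Q_r^*$ is projective, and its formation commutes with extension of scalars.

\begin{lemma}\label{lem:unit}
The elements $\langle\eta,\eta'\rangle$ with $\eta,\eta'\in\W_r$ generate the unit ideal of $\KK$.
\end{lemma}

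\begin{proof}
It is enough to show that the pairing is nonzero on $\W_r$ when $\KK$ is an algebraically closed field and $r\geq1$. Let $\mathcal Y\subseteq\mathbb P(\mathsf Z)^r$ be the variety of sequences $(z_1,\dots,z_r)$ with $\beta(z_i,z_{i+1})=0$ for all $i<r$. For such a sequence, $z_1\ot\cdots\ot z_r$ is killed by the rotation of every elementary path, so it lies in $\W_r$.

The form is nondegenerate on $\mathsf Z$ and $\dim\mathsf Z\geq2$. Hence $\mathcal Y$ is an iterated projective bundle over $\mathbb P(\mathsf Z)$, so it is irreducible, and it maps onto each of the $r$ factors. It follows that each condition $\beta(z_i,z'_{r+1-i})\neq0$ defines a nonempty open subset of the irreducible variety $\mathcal Y\times\mathcal Y$. A point in all $r$ of these subsets gives two tensors in $\W_r$ with nonzero pairing.
\end{proof}

\subsection{The centralizer of the Motzkin action}

Let $\cS_k$ be the algebra of sequences $\phi=(\phi_0,\dots,\phi_k)$, with $\phi_j\in\End(\X^{\ot j})$, such that $D\phi_i=\phi_jD$ for all $(i,j)$-diagrams $D$ with $i,j\leq k$. Put $\cS_{-1}=0$.

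\begin{lemma}\label{lem:restrict}
The map $\phi\mapsto\phi_k$ is an isomorphism $\cS_k\to\End_{\M_k(x,y)}(\X^{\ot k})$.
\end{lemma}

\begin{proof}
For $j\leq k$, the maps $\iota_j=\id^{\ot j}\ot v_0^{\ot(k-j)}$ and $\rho_j=\id^{\ot j}\ot\eps^{\ot(k-j)}$ are given by diagrams. Since the coordinates of $v_0$ generate the unit ideal, $\iota_j$ is injective and $\rho_j$ is surjective. The equation $\iota_j\phi_j=\phi_k\iota_j$ shows that $\phi_k$ determines $\phi$.

Conversely, let $\psi$ commute with $\M_k(x,y)$. It preserves the image of $\iota_j\rho_j$, which is the image of $\iota_j$. So $\psi\iota_j=\iota_j\phi_j$ for a unique $\phi_j$. Commuting $\psi$ with $\iota_j\rho_j$ and cancelling $\iota_j$ gives $\rho_j\psi=\phi_j\rho_j$. For an $(i,j)$-diagram $D$, commuting $\psi$ with $\iota_jD\rho_i$ now gives $\iota_jD\phi_i\rho_i=\iota_j\phi_jD\rho_i$. Hence $D\phi_i=\phi_jD$.
\end{proof}

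\begin{prop}\label{prop:extend}
Deleting the last term gives an exact sequence
$$0\to\Hom(\Q_k,\W_k)\to\cS_k\to\cS_{k-1}\to0.$$
\end{prop}

\begin{proof}
By \eqref{eq:factor}, an endomorphism $\phi_k$ extends $\phi\in\cS_{k-1}$ to an element of $\cS_k$ exactly when
\begin{equation}\label{eq:two}
\phi_k\,p=p\,\phi_r\quad\text{and}\quad p^\dagger\phi_k=\phi_r\,p^\dagger\qquad\text{for all }p\in\cP_k^r,\ r<k.
\end{equation}
Taking $\phi=0$ identifies the kernel. For surjectivity, we solve the two equations separately and then combine the solutions.

Using \eqref{eq:decomp}, define $\alpha_\phi\in\End(\X^{\ot k})$ to be zero on $\N_k$ and to send $p\xi$ to $p\phi_r\xi$ for $p\in\cP_k^r$, $r<k$, $\xi\in\N_r$. The same formula then holds for all $\xi\in\X^{\ot r}$. To see this, expand $\xi$ by \eqref{eq:decomp} and use the fact that $\phi$ commutes with paths. So $\alpha_\phi$ solves the first equation.

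Define $\psi_j$ by $\langle\psi_j\xi,\eta\rangle=\langle\xi,\phi_j\eta\rangle$. Then $\psi\in\cS_{k-1}$ by \eqref{eq:adjoint}. Define $\gamma$ by $\langle\xi,\gamma\eta\rangle=\langle\alpha_\psi\xi,\eta\rangle$. We have
$$
\langle\xi,p^\dagger\gamma\eta\rangle=\langle\alpha_\psi p\xi,\eta\rangle=\langle p\psi_r\xi,\eta\rangle=\langle\xi,\phi_rp^\dagger\eta\rangle,
$$
so $\gamma$ solves the second equation.

Let $\phi_k$ agree with $\alpha_\phi$ on $\I_k$ and with $\gamma$ on $\N_k$. The first equation of \eqref{eq:two} holds, and the second holds on $\N_k$. The second also holds on $\I_k$. Indeed, if $p\in\cP_k^r$ and $p'\in\cP_k^s$ with $r,s<k$, then $p^\dagger p'\in\M(s,r)$ commutes with $\phi$, and so $p^\dagger\phi_kp'=p^\dagger p'\phi_s=\phi_rp^\dagger p'$.
\end{proof}

\begin{prop}\label{prop:H}
As a $\KK$-module, $\HH\cong\bigoplus_{r\geq0}\Q_r\ot\Q_r$, and so $\HH$ is projective. Moreover $\HH^*=\varprojlim\cS_k$, where $\phi=(\phi_0,\phi_1,\dots)$ acts on $\X^{\ot k}$ by $\phi_k$.
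\end{prop}

\begin{proof}
The degree $j$ part of the free algebra on the $g_{i\ell}$ is $\mathsf T_j=\End(\X^{\ot j})^*$, with monomials read as matrix entries. We identify $\mathsf T_j$ with $\X^{\ot j}\ot\X^{\ot j}$, writing $[\xi,\eta]$ for the linear form $f\mapsto\langle f\xi,\eta\rangle$. The two-sided ideal defined by \eqref{eq:H} is spanned by the elements
\begin{equation}\label{eq:coend}
[D\xi,\eta]-[\xi,D^\dagger\eta]
\end{equation}
with $D$ elementary, because multiplying a relation by monomials amounts to adding vertical edges on either side. By telescoping, the ideal contains \eqref{eq:coend} for every diagram $D$.

Let $\HH_k$ be the quotient of $\mathsf T_0\oplus\cdots\oplus\mathsf T_k$ by the elements \eqref{eq:coend} for all $(i,j)$-diagrams with $i,j\leq k$. Then $\HH=\varinjlim\HH_k$, and $\HH_k^*=\cS_k$ by \eqref{eq:adjoint}. By \eqref{eq:factor}, the cokernel of $\HH_{k-1}\to\HH_k$ is the quotient of $\mathsf T_k$ by $[\I_k,\X^{\ot k}]+[\X^{\ot k},\I_k]$, which is $\Q_k\ot\Q_k$.

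Assume by induction that $\HH_{k-1}$ is projective, so that linear forms separate its elements. By Proposition \ref{prop:extend}, each of these forms extends to $\HH_k$. Hence $\HH_{k-1}\to\HH_k$ is injective. Its cokernel is projective, so $\HH_k\cong\HH_{k-1}\oplus(\Q_k\ot\Q_k)$. Both assertions follow.
\end{proof}

\subsection{The centralizer of the Hopf algebra}

Since $\HH$ is projective, a linear map between tensor powers of $\X$ is a comodule map if and only if it commutes with $\HH^*$.

\begin{lemma}\label{lem:inv}
The vectors $p(1)$, for $p\in\cP_k^0$, form a basis of the $\HH$-invariants in $\X^{\ot k}$.
\end{lemma}

\begin{proof}
These vectors are invariant, and they are independent by Proposition \ref{prop:decomp}. Let $\xi$ be a nonzero invariant. Write it as in \eqref{eq:decomp}, and let $r$ be the largest rank of a path with $\xi_p\neq0$. Suppose that $r>0$.

Take $\lambda\in\Q_r^*$ and $\eta\in\W_r$. By Propositions \ref{prop:extend} and \ref{prop:H}, there is $\phi\in\HH^*$ with $\phi_j=0$ for $j<r$ and $\phi_r=\lambda(\cdot)\eta$. Since $\xi$ is invariant,
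$$
0=\phi_0\,\xi=\phi_k\,\xi=\sum_{p\in\cP_k^r}\lambda(\xi_p)\,p\,\eta.
$$
Comparing the components of rank $r$ in \eqref{eq:decomp} gives $\lambda(\xi_p)\eta\in\I_r$ for each $p\in\cP_k^r$. Hence $\lambda(\xi_p)\langle\eta,\eta'\rangle=0$ for all $\eta,\eta'\in\W_r$, and Lemma \ref{lem:unit} gives $\lambda(\xi_p)=0$. This holds for every $\lambda$, and $\N_r\cong\Q_r$ is projective. So $\xi_p=0$ for all $p\in\cP_k^r$, contrary to the choice of $r$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $\X$ be a Motzkin space of rank $d$ with parameters $x,y$ over a commutative ring $\KK$. The following are equivalent:
\begin{itemize}
\item[{\rm (a)}] $\X$ is admissible;
\item[{\rm (b)}] $\pi_k:\M_k(x,y)\to\End_\HH(\X^{\ot k})$ is an isomorphism for every $k$, and remains so after every extension of scalars;
\item[{\rm (c)}] $\pi_4$ is faithful over $\KK/\mathfrak m$ for every maximal ideal $\mathfrak m$.
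\end{itemize}
When these hold, $\M(m,k)\cong\Hom_\HH(\X^{\ot m},\X^{\ot k})$ for all $m,k$, and the map
$$\HH^*\to\End_{\M_k(x,y)}(\X^{\ot k})$$
is surjective. Its image is a projective $\KK$-module of rank $\sum_{r=0}^ku_r(d-1)^2$.
\end{thm}

\begin{proof}
Assume (a). Lemma \ref{lem:inv} and \eqref{eq:bend} give $\M(m,k)\cong\Hom_\HH(\X^{\ot m},\X^{\ot k})$. This proves (b), since admissibility is preserved by extension of scalars. The last two assertions follow from Lemma \ref{lem:restrict} and Propositions \ref{prop:decomp}, \ref{prop:extend}, and \ref{prop:H}. Clearly (b) implies (c), and (c) implies (a) by Proposition \ref{prop:kernel}.
\end{proof}

By Proposition \ref{prop:exist}, the theorem applies to every algebra $\M_k(x,y)$ over every commutative ring.

Tensor space is no longer a direct sum of irreducible bimodules in general, but it has a filtration by cell modules. Let $\mathsf C_k^{(r)}$ be the cell module with basis $\cP_k^r$, in which $D$ sends $p$ to $Dp$ if this has rank $r$, and to $0$ otherwise.

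\begin{cor}
If $\X$ is admissible, then $\X^{\ot k}$ has a filtration, stable under $\M_k(x,y)$ and $\HH^*$, with successive quotients $\mathsf C_k^{(r)}\ot\Q_r$ for $r=0,1,\dots,k$.
\end{cor}

\begin{proof}
Let $\mathsf F_r$ be the sum of the images of the paths of length $k$ and rank at most $r$. It is stable under both actions. The map $p\ot\xi\mapsto p\xi$ from $\mathsf C_k^{(r)}\ot\Q_r$ to $\mathsf F_r/\mathsf F_{r-1}$ respects both actions, and it is bijective by Proposition \ref{prop:decomp}.
\end{proof}

\begin{remark}
The surjectivity of $\pi_k$ is not a formal consequence of the definition of $\HH$. Let $\KK$ be a field of characteristic other than $2$, and let $\X$ have Gram matrix $B_0$ and $v_0=e_1$. Then \eqref{eq:H} forces $\mathbf g$ to be the identity matrix. So $\End_\HH(\X)$ has dimension $4$, whereas $\M_1(2,0)$ has dimension $2$.
\end{remark}

\begin{remark}
Suppose that $y=1$ and $\X$ is the $3$-dimensional space in \eqref{eq:BH}, with $\qq$ any unit of $\KK$. Then $\HH$ is the coordinate algebra of quantum $SL_2$. In this case Theorem \ref{thm:main} is an integral form of \eqref{eq:BH}, which can also be obtained from the Temperley-Lieb case of \cite{DPS}; compare \cite{FST}.
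\end{remark}

\section{An Extension of Quantum $\mathfrak{sl}_2$}

\emph{In this section $\KK$ is a field, and, except in Remark \ref{rem:odd}, the element $\qq\in\KK^\times$ is not a root of unity.}

\subsection{The Hopf algebra $\UU_{\qq,n}$}

We use the conventions of \cite{BH}. The algebra $\uq$ has generators $E,F,K^{\pm1}$, where $K$ is group-like and
$$\Delta(E)=E\ot K+1\ot E,\qquad\Delta(F)=F\ot1+K^{-1}\ot F.$$
The module $\VV=\VV(1)$ has a basis $v_1,v_{-1}$ with $Kv_{\pm1}=\qq^{\pm1}v_{\pm1}$, $Ev_{-1}=v_1$, and $Fv_1=v_{-1}$. A vector has \emph{weight} $j$ if $K$ acts on it by $\qq^j$. Define an invariant form on $\VV$ by $\beta(v_1,v_{-1})=1$, $\beta(v_{-1},v_1)=-\qq^{-1}$, and $\beta(v_i,v_i)=0$. Its inverse tensor is
$$c_\VV=v_{-1}\ot v_1-\qq\,v_1\ot v_{-1},\qquad\beta(c_\VV)=-\qq-\qq^{-1}.$$

We need two standard facts. First, a finite-dimensional $\uq$-module that is the sum of its weight spaces is a direct sum of the self-dual irreducible modules $\VV(h)$ \cite[Ch.~2]{Ja}. Second, the invariants in $\VV^{\ot m}$ have a basis indexed by the noncrossing perfect matchings of $m$ points, with $c_\VV$ placed on each edge. This is Temperley-Lieb duality; see \cite[Sec.~3]{BH}.

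For $n\geq1$, let $\UU=\UU_{\qq,n}$ be generated by $\uq$ and elements $\sigma,P_1,\dots,P_{n-1}$. The relations are that $\sigma$ commutes with $\uq$ and
$$
\sigma^2=1,\qquad\sigma P_i=-P_i\sigma,\qquad KP_i=\qq P_iK.
$$
Put $G=\sigma K$. Then $\UU$ is a Hopf algebra in which $\sigma$ is group-like and
$$\Delta(P_i)=P_i\ot G+1\ot P_i,\qquad S(P_i)=-P_iG^{-1}.$$

Let $\Y$ be an $n$-dimensional space with a nondegenerate symmetric form $\beta$ and a nonzero vector $v_0$, and set $y=\beta(v_0,v_0)$. Every $y\in\KK$ occurs if $n\geq2$, and every $y\neq0$ occurs if $n=1$. The orthogonal sum $\X=\VV\oplus\Y$ is an admissible space with
$$d=n+2,\qquad x=n-\qq-\qq^{-1},\qquad c=c_\VV+c_\Y.$$
Choose a basis $z_1,\dots,z_{n-1}$ of $\Y\cap\ker\eps$. Let $\uq$ act trivially on $\Y$, let $\sigma$ act as $-1$ on $\VV$ and as $1$ on $\Y$, and set
\begin{equation}\label{eq:P}
P_iv_1=0,\qquad P_iv_{-1}=\qq^{-1}z_i,\qquad P_i\eta=\beta(z_i,\eta)\,v_1\quad(\eta\in\Y).
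\end{equation}
This makes $\X$ a $\UU$-module, with $Gv_{\pm1}=-\qq^{\pm1}v_{\pm1}$ and $G=\id$ on $\Y$.

The maps $\beta,c,v_0,\eps$ are $\UU$-linear. Only the $P_i$ require a check. We have $P_iv_0=0$ and $\eps P_i=0$ because $\eps(z_i)=0$. Also
$$P_ic_\Y=v_1\ot z_i+z_i\ot v_1=-P_ic_\VV.$$
Finally, consider $\beta(P_i\xi,G\xi')+\beta(\xi,P_i\xi')$ for $\xi,\xi'\in\Y\cup\{v_{\pm1}\}$. Both terms vanish unless one vector is $v_{-1}$ and the other is some $\eta\in\Y$. In those cases the terms are $\pm\qq^{-1}\beta(z_i,\eta)$, and they cancel.

Consequently all diagrams act by $\UU$-linear maps, and we have compatible homomorphisms $\UU\to\cS_k$. We will prove that they are surjective.

\subsection{Marked 1-factors}

Write $\Xb=\X/\KK v_0=\VV\oplus\Y/\KK v_0$. Let $w_1,\dots,w_{n-1}$ be the basis of $\Y/\KK v_0$ with $\beta(z_i,w_j)=\delta_{ij}$. Let $\J_r\subseteq\Xb^{\ot r}$ be the degree $r$ part of the ideal generated by $c_\VV$.

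A \emph{labeled 1-factor} $\Gamma$ is a noncrossing partial matching of a row of $m$ vertices in which each isolated vertex is labeled by some $w_i$. Placing $c_\VV$ on the edges and the labels on the isolated vertices gives a vector $[\Gamma]\in\Xb^{\ot m}$. By Temperley-Lieb duality, these vectors form a basis of the $\uq$-invariants.

A \emph{marked 1-factor} is defined in the same way, except that exactly one isolated vertex carries a mark instead of a label. To form its vector $[\Gamma]$, we put $v_1$ at the marked vertex and apply $G$ to every tensor factor to the right of it.

\begin{lemma}\label{lem:marked}
The vectors of the marked 1-factors on $m$ vertices form a basis of the weight $1$ space of $\Xb^{\ot m}$. For $r\leq m$, the weight $1$ space of $\J_r\ot\Xb^{\ot(m-r)}$ is spanned by those having an edge $\{i,i+1\}$ with $i<r$.
\end{lemma}

\begin{proof}
Since $G\ot G$ fixes $c_\VV$, inserting $c_\VV$ in two adjacent positions of $[\Gamma]$ gives the vector of the marked 1-factor with the corresponding edge added. So the second assertion follows from the first.

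As $G$ fixes the $w_i$, we may fix the labeled vertices and delete them. We are left with $\VV^{\ot(2s+1)}$. Its weight $1$ space has dimension $\binom{2s+1}{s}=(2s+1)\frac1{s+1}\binom{2s}{s}$, which is the number of marked 1-factors on $2s+1$ vertices without labels. It therefore suffices to show that their vectors span, and we do this by induction on $s$. The case $s=0$ is clear.

By the induction hypothesis, their span contains the weight $1$ part of the ideal generated by $c_\VV$. Modulo this ideal we have $v_{-1}v_1\equiv\qq\,v_1v_{-1}$, so the weight $1$ space is spanned by $v_1^{s+1}v_{-1}^s$. Let $\Gamma_s$ consist of $s$ nested edges with the mark in the middle. Then
$$[\Gamma_s]=v_1\,[\Gamma_{s-1}]\,v_{-1}-\qq\,v_{-1}\,[\Gamma_{s-1}]\,v_1.$$
Since $v_{-1}v_1^sv_{-1}^{s-1}v_1\equiv\qq^{2s}v_1^{s+1}v_{-1}^s$, we obtain
\begin{equation}\label{eq:nested}
[\Gamma_s]\equiv\prod_{j=1}^s\big(1-\qq^{2j+1}\big)\ v_1^{s+1}v_{-1}^s.
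\end{equation}
The coefficient is nonzero, which completes the induction.
\end{proof}

\subsection{Submodules of $\Q_r$}

Let $\overline\I_r$ be the image of $\I_r$ in $\Xb^{\ot r}$, so that $\Q_r=\Xb^{\ot r}/\overline\I_r$. Grade $\Xb^{\ot r}$ by \emph{height}, the number of tensor factors lying in $\VV$. The action of $\uq$ preserves height. By \eqref{eq:P}, we have $P_i=P_i'+P_i''$, where $P_i'$ raises height by one and $P_i''$ lowers it by one. Explicitly, $P_i'$ is the sum over all positions of the operator that sends $w_j$ to $\delta_{ij}v_1$ and $\VV$ to $0$ in that position, and applies $G$ to the factors on its right. So for a labeled 1-factor $\Gamma$,
\begin{equation}\label{eq:mark}
P_i'[\Gamma]=\sum[\Gamma'],
\end{equation}
where $\Gamma'$ runs over the results of replacing one label $w_i$ in $\Gamma$ by a mark.

For a subspace $L\subseteq\Xb^{\ot r}$, let $\gr L$ be the span of the components of greatest height of its nonzero elements. Then $\dim\gr L=\dim L$. If $L$ is a $\UU$-submodule, then $\gr L$ is stable under $\uq$ and the $P_i'$.

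Fix a $\UU$-submodule $L$ that properly contains $\overline\I_r$. We establish three claims.

\medskip\noindent\textbf{Claim 1.} $\gr L$ properly contains $\J_r$.

\medskip
The component of greatest height in the image of $c$ is $c_\VV$, so $\J_r\subseteq\gr\overline\I_r$. The words avoiding $v_{-1}v_1$ span $\Xb^{\ot r}/\J_r$. Hence $\J_r$ has codimension at most $a_r=\dim\Q_r$, and $\J_r=\gr\overline\I_r$. The claim follows by comparing dimensions.

\medskip
Let $j$ be the greatest height in which $\gr L$ and $\J_r$ differ. By complete reducibility, there is an irreducible $\uq$-submodule $R\subseteq\gr L$ of height $j$ with $R\cap\J_r=0$. The choice of $j$ gives $P_i'R\subseteq\J_r$ for all $i$.

\medskip\noindent\textbf{Claim 2.} $j=r$.

\medskip
Suppose that $j<r$, and let $R\cong\VV(h)$. Then $R\ot\VV^{\ot h}$ contains a nonzero $\uq$-invariant $\xi$. Write $\xi=\sum\gamma_\Gamma[\Gamma]$ in terms of labeled 1-factors on $r+h$ vertices. Since $P_i'$ kills $\VV^{\ot h}$, we have
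$$P_i'\xi=(P_i'\ot G^{\ot h})\,\xi\in\J_r\ot\Xb^{\ot h}.$$
Suppose $\gamma_\Gamma\neq0$. Then $\Gamma$ has $r-j>0$ isolated vertices. Choose one, say with label $w_i$, and mark it to get $\Gamma'$. Since $\Gamma'$ and $i$ determine $\Gamma$, equation \eqref{eq:mark} shows that $[\Gamma']$ has coefficient $\gamma_\Gamma$ in $P_i'\xi$. By Lemma \ref{lem:marked}, $\Gamma'$ has an edge joining two adjacent vertices among the first $r$, and hence so does $\Gamma$. This holds for every $\Gamma$ that occurs, so $\xi\in\J_r\ot\Xb^{\ot h}$. That contradicts $R\cap\J_r=0$.

\medskip\noindent\textbf{Claim 3.} $v_1^{\ot r}\in L$.

\medskip
By Claim 2, $R$ embeds in $\VV^{\ot r}/(\J_r\cap\VV^{\ot r})$. This quotient is spanned by the $r+1$ monomials $v_1^iv_{-1}^{r-i}$ and has a nonzero vector of weight $r$, so it is $\VV(r)$. Thus $\gr L$ has a nonzero vector of weight $r$. Since $K$ preserves height, so does $L$. The weight $r$ space of $\Xb^{\ot r}$ is spanned by $v_1^{\ot r}$.

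\medskip
We have proved the following.

\begin{prop}\label{prop:socle}
Every nonzero $\UU$-submodule of $\Q_r$ contains the image of $v_1^{\ot r}$.
\end{prop}

\subsection{The double centralizer theorem}

\begin{thm}\label{thm:env}
Let $\KK$ be a field, and let $\qq\in\KK^\times$ not be a root of unity. Let $n\geq1$ and $y\in\KK$, with $y\neq0$ if $n=1$, and put $x=n-\qq-\qq^{-1}$. Let $\X$ be the $(n+2)$-dimensional $\UU_{\qq,n}$-module defined by \eqref{eq:P}. Then for every $k$,
$$\M_k(x,y)\cong\End_{\UU_{\qq,n}}(\X^{\ot k}),$$
and $\UU_{\qq,n}$ maps onto $\End_{\M_k(x,y)}(\X^{\ot k})$.
\end{thm}

\begin{proof}
We show by induction on $k$ that $\UU\to\cS_k$ is surjective. The case $k=0$ is clear. By Proposition \ref{prop:extend}, it suffices to show that the image contains $\Hom(\Q_k,\W_k)$. The element
$$e=\prod_{j=-k}^{k-1}\frac{K-\qq^j}{\qq^k-\qq^j}$$
acts as zero on $\X^{\ot m}$ for $m<k$. On $\X^{\ot k}$ it is the projection $\xi\mapsto\lambda(\xi)\,v_1^{\ot k}$ onto the weight $k$ space. Here $\lambda\in\Q_k^*$ and $v_1^{\ot k}\in\W_k$. For $u,u'\in\UU$, the element $ueu'$ maps to the operator
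$$\xi\mapsto\lambda(u'\xi)\ u\,v_1^{\ot k}$$
in $\Hom(\Q_k,\W_k)$. So it is enough to prove that $\lambda\UU=\Q_k^*$ and $\UU v_1^{\ot k}=\W_k$.

The common kernel of the forms in $\lambda\UU$ is a submodule of $\Q_k$ that does not contain $v_1^{\ot k}$. It is zero by Proposition \ref{prop:socle}, which proves the first equality.

The perfect pairing between $\Q_k$ and $\W_k$ is $\UU$-invariant, so $\langle u\xi,\eta\rangle=\langle\xi,S(u)\eta\rangle$. Hence the annihilator of $\UU v_1^{\ot k}$ is a submodule of $\Q_k$. It does not contain $v_1^{\ot k}$, because $F^kv_1^{\ot k}$ is a nonzero multiple of $v_{-1}^{\ot k}$ and $\langle v_1^{\ot k},v_{-1}^{\ot k}\rangle=1$. So this annihilator is also zero, which proves the second equality.

By Lemma \ref{lem:restrict} and Theorem \ref{thm:main}, the algebras $\UU$ and $\HH^*$ both have image $\End_{\M_k(x,y)}(\X^{\ot k})$. They therefore have the same centralizer, namely $\M_k(x,y)$.
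\end{proof}

When $n=1$ there are no $P_i$, and $\sigma$ acts on $\X^{\ot k}$ as a polynomial in $K$. So we recover \eqref{eq:BH}.

\begin{cor}\label{cor:char0}
Let $\KK$ be algebraically closed of characteristic zero, and let $x,y\in\KK$ be arbitrary. Then there are $n\in\{2,7\}$ and $\qq$ such that, for all $k$, the algebras $\M_k(x,y)$ and $\UU_{\qq,n}$ generate each other's centralizers on $\X^{\ot k}$, and $\M_k(x,y)$ acts faithfully.
\end{cor}

\begin{proof}
Choose $\qq_n$ with $\qq_n+\qq_n^{-1}=n-x$. Then $5=\qq_7+\qq_7^{-1}-\qq_2-\qq_2^{-1}$. A signed sum of four complex roots of unity has absolute value at most $4$. So one of $\qq_2,\qq_7$ is not a root of unity, and Theorem \ref{thm:env} applies.
\end{proof}

\begin{remark}\label{rem:odd}
The hypothesis on $\qq$ cannot be dropped from Theorem \ref{thm:env}, even if divided powers of $E$ and $F$ are adjoined. Take $n=2$ and $y=0$, and let $\qq$ have odd order $r=2s+1\geq3$. Then $z_1\in\KK v_0$, so $P_1=P_1'$ on $\Xb^{\ot r}$ and $\overline\I_r=\J_r$. Let $\Gamma$ consist of $s$ nested edges around a vertex labeled $w_1$. The class of $[\Gamma]$ in $\Q_r$ is nonzero, since it involves the basis word $v_1^sw_1v_{-1}^s$ with coefficient $(-\qq)^s$. It is invariant under $\sigma$ and $\uq$, including divided powers, and $P_1$ kills it by \eqref{eq:mark} and \eqref{eq:nested}. However, an element of $\Hom(\Q_r,\W_r)\subseteq\cS_r$ sends it to $v_1^{\ot r}$. So the enveloping algebra does not map onto $\cS_r$. The duality with $\HH$ in Theorem \ref{thm:main} continues to hold on this same $4$-dimensional space.
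\end{remark}

\end{document}
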